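# Delocalization by spectral diffusion in a disordered Chimera cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transverse-field Ising model on a Chimera cell $K_{n,n}$ with $N=2n$ spins, transverse field $\Delta$, and couplings and longitudinal fields uniform in $[-J,J]$. Exact diagonalization of small cells has indicated a localization transition at $J/\Delta\approx4.8$. We prove that large cells remain delocalized in Hilbert space up to $J/\Delta=N^{1/2-\epsilon}$, for any $\epsilon>0$, and hence at every fixed disorder strength. Each spin flips at the golden-rule rate $\sqrt{3\pi/N}\,\Delta^2/J$, at least until $N^{1-\epsilon}$ spins have flipped, and typical eigenstates extend over Hamming distances $N^{1-o(1)}$. The exponent $1/2$ is sharp for this relaxation law: for $J/\Delta\ge N^{1/2+\epsilon}$ the initial configuration outlives its golden-rule lifetime by a power of $N$. The proof turns the spectral diffusion mechanism into an induction over time scales.

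## I. Introduction

Many-body localization (MBL) is often pictured as the confinement of eigenstates to small regions of configuration space. Rigorous work has concentrated on the localized side of the problem, especially in chains [1,2]. Delocalization at strong disorder poses a different difficulty. Resonances are easy to find, but one must show that they are not exhausted and that the wave function does not return.

Quantum annealers offer programmable disordered Ising models in which to examine this question. Da C. Filho *et al.* [3] diagonalized Chimera cells $K_{n,n}$ with up to 12 spins and placed a localization transition at $J/\Delta\approx4.8$ for $N=8$. They interpreted this value as a precursor of a critical point, and observed magnetization memory at comparable disorder on a D-Wave device.

Work on related dense models suggests a threshold that grows with size. By matching the quantum Sherrington–Kirkpatrick model to a Bethe lattice, Burin [4] estimated a threshold that reads $J/\Delta\sim\sqrt N\log N$ in our units. The scale $\sqrt N$ also appears in the perturbative and numerical study of Ref. [5]. The proposed mechanism is spectral diffusion, analyzed in this context by Gornyi, Mirlin, Polyakov and Burin [6]: each flip shifts the other local fields and so creates new resonances. These arguments use resonance counting or the forward approximation. We know of no proof that the process continues once the initial resonances have been used.

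Here we give such a proof for the model of Ref. [3], with its original disorder distribution. We obtain the magnetization decay with its exact coefficient, follow it to a nearly extensive number of flips, and determine the disorder exponent at which it fails. The physical mechanism is that of Refs. [4,6]. We also use the cavity method, spectral averaging [7,8], and a splitting into nearby and separated terms in the spirit of Bourgain and Guth [9].

## II. Disordered Ising model on a large Chimera cell

The Hamiltonian is

$$
H=\sum_{i\in\mathrm L,\,a\in\mathrm R}J_{ia}Z_iZ_a+\sum_jh_jZ_j-\Delta\sum_jX_j, \tag{1}
$$

where $X_j,Z_j$ are Pauli operators and the sides L and R contain $n=N/2$ spins each. All $J_{ia}$ and $h_j$ are independent and uniform in $[-J,J]$. We define

$$
\gamma=\sqrt{\frac{3\pi}{N}}\,\frac{\Delta^2}{J},\qquad \lambda=\frac{\sqrt N\,\Delta}{J}.
$$

A typical configuration has of order $\lambda$ spins whose local field is smaller than $\Delta$.

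### A. Decay of the magnetization

We prepare a classical configuration $\sigma$, evolve with $H$ for a time $t$, and measure every $Z_j$. This is the closed-system version of the quench-pause-quench protocol. Let $d(t)$ be the number of flipped spins. The symbols $\mathbb P$ and $\mathbb E$ include both the disorder and the measurement. Conjugation by $X_j$ preserves the law of $H$, so the law of $d(t)$ does not depend on $\sigma$.

**Theorem 1.** *Fix $0<\epsilon<1/4$ and let $\epsilon\le J/\Delta\le N^{1/2-\epsilon}$. There is $c>0$, depending only on $\epsilon$, such that for large $N$ and $N^{-1+\epsilon}\le\gamma t\le N^{-\epsilon}$,*

$$
\mathbb P\left(\left|\frac{d(t)}{N\gamma t}-1\right|>N^{-c}\right)\le N^{-c}.
$$

*Moreover, the mean magnetization obtained from the all-up state is*

$$
\langle M_z(t)\rangle=N\left[1-2\gamma t\,\big(1+O(N^{-c})\big)\right]. \tag{2}
$$

The proof is given in Sec. III. At $J/\Delta=N^{1/2-\epsilon}$ only about $N^\epsilon$ spins are initially resonant, yet about $N^{1-\epsilon}$ spins flip.

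### B. Spreading of the eigenstates

**Corollary.** *Assume the same condition on $J/\Delta$ and fix $0<\delta<1$. Choose a state uniformly from an orthonormal eigenbasis of $H$, and let $\tau,\tau'$ be two independent readouts of it. Their Hamming distance $d(\tau,\tau')$ exceeds $N^{1-\delta}$ with probability $1-O(N^{-c})$, for some $c(\epsilon,\delta)>0$.*

*Proof.* Put $D=N^{1-\delta}$. Let $S$ contain each spin independently with probability $(1-e^{-1/D})/2$, and let $Z_S=\prod_{j\in S}Z_j$. The average of $Z_S(\tau)Z_S(\tau')$ over $S$ is $e^{-d(\tau,\tau')/D}$. The Fejér kernel is nonnegative, so for eigenstates $\psi_\alpha$,

$$
\sum_\alpha\langle\psi_\alpha|Z_S|\psi_\alpha\rangle^2\le\frac2T\int_0^T\Big(1-\frac tT\Big)\mathrm{Tr}\,[Z_S(t)Z_S]\,dt .
$$

Averaging gives $\mathbb E\,e^{-d(\tau,\tau')/D}\le(2/T)\int_0^T\mathbb E\,e^{-d(t)/D}dt$. Take $\gamma T=N^{-\delta/3}$ and apply Theorem 1 for $t\ge N^{-\delta/3}T$, decreasing $\epsilon$ if necessary. The right side is $O(N^{-c})$, and Markov's inequality finishes the proof. ∎

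Thus a typical eigenstate has vanishing weight in every Hamming ball of radius $N^{1-\delta}/2$.

### C. Memory at stronger disorder

The golden-rule lifetime of a configuration is $1/(N\gamma)$. Above the scale $\sqrt N$, the configuration survives much longer.

**Theorem 2.** *Fix $\epsilon>0$ and let $J/\Delta\ge N^{1/2+\epsilon}$, so that $\lambda\le N^{-\epsilon}$. For every $\sigma$, in probability as $N\to\infty$,*

$$
\inf_{0\le N\gamma t\le\lambda^{-1/3}}|\langle\sigma|e^{-itH}|\sigma\rangle|^2\longrightarrow1 .
$$

The proof is in Appendix C. For $J/\Delta=N^a$, the relaxation law therefore holds when $0\le a<1/2$ and fails when $a>1/2$.

## III. Derivation of the relaxation law

We alternate two implications. If the transition operator of a single spin is small apart from rare resonances, the golden rule holds. Conversely, if the golden rule holds for the other spins, their motion keeps this operator small for a longer time.

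### A. Conventions and reduced cells

Set $J=1$ and

$$
t_0=N^{-1+\epsilon/2}/\gamma,\quad t_1=N^{-\epsilon}/\gamma,\quad m=\lceil N^{\epsilon/4}\rceil,\quad\kappa=\epsilon/20 .
$$

Then $t_0\ge cN^{(\epsilon-1)/2}$ and $t_1\le N^{3/2}$.

A quantity is *negligible* if it is $O(N^{-K})$ for every $K$. We write $x\prec y$ if, for every fixed $\zeta>0$, $x\le N^\zeta y$ up to a negligible term. The constants $C,c>0$ may depend on fixed parameters, but estimates are uniform in $\Delta$, in the times, and in the cells considered.

The trace $\mathrm{tr}$ and the Schatten norms $\|\cdot\|_p$ are normalized by $\mathrm{tr}\,1=1$. The operator norm is $\|\cdot\|$, and $|||A|||^2=\mathbb E\|A\|_2^2$.

To *freeze* a spin is to remove its transverse field and fix its value. The remaining active spins form a *reduced cell* $K_{n_{\rm L},n_{\rm R}}$ of the form (1). Its parameters are independent. Each left field is now a sum of $n+1-n_{\rm R}$ uniform variables, and similarly on the right. A reduced cell has *level* $r\ge1$ if each side has between $m$ and $2^{-r}n$ frozen spins.

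**Lemma 1.** *In the original cell or any reduced cell, for $|t|\le t_1$:*

*(a) freezing one more spin at its initial value changes $e^{-itH}|\sigma\rangle$ by a vector of mean squared norm $\prec\gamma|t|$;*

*(b) $\mathbb E\,d(t)^q\prec(1+N\gamma|t|)^q$ for each fixed integer $q$.*

This is proved in Appendix A. We also need two elementary facts.

**(F1)** Suppose a variable has density at least $1/4$ on a unit interval. Up to negligible total variation, it equals $u+\nu\theta g$, where $\nu=1/\log N$, $\theta$ is Bernoulli$(1/8)$, and $g$ is a standard Gaussian independent of $(u,\theta)$.

Indeed, convolve the uniform law on the middle half of the interval with a Gaussian of width $\nu$. The result has density at most 2 and negligible mass outside the interval. It can therefore be split off with weight $1/8$.

**(F2)** Let $\varphi$ be the density of a sum $Y$ of $m'\ge m$ independent uniform variables on $[-1,1]$. Then $|(\log\varphi)'(y)|\le2m'^{-1/3}$ for $|y|\le m'^{2/3}/8$, and $\mathbb P(|Y|>m'^{2/3}/10)$ is negligible.

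The second claim is Hoeffding's inequality. For the first, put $s=m'^{-1/3}$ and suppose the slope at $y>0$ is below $-2s$. Since $\varphi$ is even, log-concave and at most $1/2$,

$$
e^{m's^2/7}\le\mathbb Ee^{sY}\le e^{sy}(1+1/s).
$$

This forces $y>m'^{2/3}/8$ for large $N$.

### B. One spin and its environment

Take an active spin $i$ in a cell of level $r$, and call its side left. After subtracting the scalar $h_i$,

$$
H=\begin{pmatrix}H_+&-\Delta\\-\Delta&H_-\end{pmatrix},\qquad H_-=H_+-2f,\qquad f=h_i+\sum_aJ_{ia}Z_a .
$$

Up to scalars, each of $H_\pm$ has the law of the cell with $i$ frozen. Put $U_\pm(t)=e^{-itH_\pm}$.

Let $\mathbb E_+$ denote expectation conditional on $H_+$, which depends on $J_{ia}$ only through $h_a+J_{ia}$. The $J_{ia}$ remain independent under this conditioning. By (F2), outside a negligible event their conditional densities on $[-1,1]$ are

$$
\tfrac12\big[1+O(m^{-1/3})\big]. \tag{3}
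$$

A *transition operator of duration $\ell$* is

$$
V=\Delta\int_0^\ell\chi(s)\,U_-(-s)U_+(s)\,ds,
$$

where the window $\chi$ is deterministic and $|\chi|\le1$. We write $d_{\rm L}$ and $d_{\rm R}$ for Hamming distances on the two sides.

**Lemma 2.** *Fix $0<\zeta<\epsilon/8$. Let $V,V'$ have duration $\ell\in[t_0,t_1]$, and put $k=N\gamma\ell$.*

*(a) For $N^{\zeta-1/2}\le|b|\le t_1$, $|||\mathbb E_+U_-(b)|||$ is negligible.*

*(b) If $A$ is determined by $H_+$ and $\|A\|\le C$, then $|||VA|||^2\prec\gamma\ell\,|||A|||^2$.*

*(c) Let $|t|\le t_1$, and let $\beta$ be the probability that $d_{\rm R}(t)\le N^{7\zeta}k$ under $H_+$. Then $U_+(t)=U^{\rm near}+U^{\rm far}$, with*

$$
|||VU^{\rm near}|||^2\prec\gamma\ell\,\beta,\qquad |||VU^{\rm far}V'^\dagger|||^2\le CN^\zeta(\gamma\ell)^{3/2}.
$$

The proof is in Appendix B. Part (c) expresses spectral diffusion: a spin is unlikely to flip again after its environment has moved far.

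To measure rare resonances, let

$$
\mathcal D_x(A)=\min_{\|A'\|\le x}\|A-A'\|_2,\qquad \mathcal E(\ell,x)=\sup_\chi\frac{\mathbb E\,\mathcal D_x(V)^2}{\gamma\ell}.
$$

The minimum is attained by capping the singular values of $A$ at $x$.

For $T\le t_1$ we consider two statements. Each asserts the existence of $c>0$ such that its bound holds for large $N$, all cells of level $r$, and all $t\in[t_0,T]$.

- $\mathsf W(r,T)$: for every active spin, $\mathcal E(t,N^{-\kappa/4})\le N^{-c}$.
- $\mathsf G(r,T)$: $\mathbb P\big(|d_{\rm L}(t)/(n_{\rm L}\gamma t)-1|>N^{-c}\big)\le N^{-c}$, and likewise on the right.

### C. From weak transitions to the golden rule

Let $U_{++}(t)$ be the upper diagonal block of $e^{-itH}$. Put $K=U_{++}(t)-U_+(t)$ and $p=\gamma t$.

**Lemma 3.** *If $\mathsf W(r,T)$ holds, then for cells of level $r$ and $t\in[t_0,T]$,*

$$
|||K|||^2\le N^{-c}p,\qquad \mathbb E\big\|\mathbb E_+K+\tfrac p2U_+(t)\big\|_1\le N^{-c}p. \tag{4}
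$$

*Proof.* Put $x=N^{-\kappa/4}$ and $\eta=1/(4t)$. Choose $y=N^{-c'}$, with $0<c'\le\kappa/8$, so that $\mathcal E(t,x)\le y^4$.

*Step 1: spectral blocks.* Let $P_j^\pm$ be the spectral projection of $H_\pm$ on $[j\eta,(j+1)\eta)$, and put $Y_{jl}=\Delta P_j^-P_l^+/\eta$. For the operator $V$ of duration $t$ with window $e^{-is(j-l)\eta}$, we have $4P_j^-VP_l^+=\mathcal A(Y_{jl})$, where

$$
\mathcal A(Y)=\frac1t\int_0^te^{is(H_--j\eta)}\,Y\,e^{-is(H_+-l\eta)}ds .
$$

On the $(j,l)$ block, $\mathcal A$ is within $1/4$ of the identity, both for $\|\cdot\|$ and for $\|\cdot\|_2$. Cap $V$ at $x$ and apply $\mathcal A^{-1}$ to both pieces. This gives $Y_{jl}=Y_{jl}^0+Y_{jl}^1$ with $\|Y^0_{jl}\|\le Cx$ and, for each integer $u$,

$$
\sum_{j-l=u}|||Y^1_{jl}|||^2\le Cy^4p,\qquad\sum_{j-l=u}|||Y_{jl}|||^2\prec p .
$$

The second bound uses Lemma 2(b).

For $z=E\pm i\eta$, define $G_\pm=(H_\pm-z)^{-1}$ and $Q=\Delta G_-^{1/2}G_+^{1/2}$. With $a_j=(1+|j-E/\eta|)^{-1}$, we have $\|G_\pm^{1/2}P_j^\pm\|^2\le Ca_j/\eta$. Only polynomially many blocks are nonzero, so $\sum_ja_j\le C\log N$. Also,

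$$
\int a_ja_l\,\frac{dE}\eta\le C\,\frac{\log(2+|j-l|)}{1+|j-l|}.
$$

Hence $Q=Q^0+Q^1$, with $\|Q^0\|\le Cx\log N\le y/2$ and

$$
\int|||Q^1|||^2\frac{dE}\eta\prec y^4p,\qquad\int|||Q|||^2\frac{dE}\eta\prec p. \tag{5}
$$

*Step 2: removal of a low-rank part.* Since $H_\pm$ are real symmetric, the Schur complement formula for the upper block of $(H-z)^{-1}$ reads

$$
G_{++}=G_+^{1/2}(1-Q^{\mathsf T}Q)^{-1}G_+^{1/2}.
$$

Let $\widetilde G$ be the same expression with the singular values of $Q$ above $y$ set to zero. The removed part has 2-norm at most $2\mathcal D_{y/2}(Q)\le2\|Q^1\|_2$. Its normalized rank is therefore at most $4\|Q^1\|_2^2/y^2$.

The difference $G_{++}-\widetilde G$ has at most twice this rank and has norm at most $C/\eta$. Using also the Neumann series for $\widetilde G$, we obtain

$$
\begin{aligned}
\eta\|G_{++}-\widetilde G\|_1&\le Cy^{-2}\|Q^1\|_2^2,\\
\eta\|\widetilde G-G_+\|_1&\le C\|Q\|_2^2,\\
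\eta\|\widetilde G-G_+-\Delta^2G_+G_-G_+\|_1&\le C\big(y^2\|Q\|_2^2+\|Q\|_2\|Q^1\|_2\big).
\end{aligned} \tag{6}
$$

We recover the propagators by integrating against $e^{-izt}$ around the rectangle with corners $\pm N^4\pm i\eta$. The vertical sides contribute $O(N^{-3})$.

Let $\Psi$ be the contribution of $\widetilde G-G_+$ on the horizontal sides. Equations (5) and (6) give $\mathbb E\|\Psi\|_1\prec p$ and $\mathbb E\|K-\Psi\|_1\prec y^2p$. The operator $\widetilde G-G_+$ consists of a factor of norm at most $2y^2$ between two factors $G_+^{1/2}$. By Cauchy–Schwarz,

$$
\|\Psi\|\le Cy^2\Big\|\int_{-N^4}^{N^4}|G_+|\,dE\Big\|\prec y^2 .
$$

Since $\|K\|_2^2\le\|K\|_1\|\Psi\|+2\|K-\Psi\|_1$, the first bound in (4) follows. Equations (5) and (6) also give $\mathbb E\|K-K_2\|_1\prec y^2p$, where $K_2$ is the second-order Dyson term

$$
K_2=-\Delta^2\int_0^tdb\int_0^{t-b}ds\;U_+(t-s-b)U_-(b)U_+(s).
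$$

*Step 3: the rate.* By Lemma 2(a), only $b\le N^{\zeta-1/2}$ contributes appreciably to $\mathbb E_+K_2$. In this range the Trotter estimate gives

$$
\|U_-(b)-U_+(b)e^{2ibf}\|_2\le b^2\|[H_+,f]\|_2\le CN^{2\zeta-1/2}.
$$

Each diagonal entry of $f$ is a sum of $n+1$ conditionally independent variables bounded by 1. By (3), their variances are $1/3+O(m^{-1/3})$, and $\|\mathbb E_+f\|_2\le C\sqrt N\,m^{-1/3}$. Expanding their characteristic functions yields

$$
\|\mathbb E_+e^{2ibf}-e^{-Nb^2/3}\|_2\le CN^{3\zeta}m^{-1/3}.
$$

Finally,

$$
\Delta^2\int_0^t(t-b)e^{-Nb^2/3}db=\frac p2\big[1+O(N^{-\epsilon/2})\big].
$$

The preceding errors integrate to $O(pN^{4\zeta}m^{-1/3})$. Taking $\zeta$ small proves (4). ∎

**Proposition 1.** *$\mathsf W(r,T)$ implies $\mathsf G(r+1,T)$.*

*Proof.* Put $q_0=\lceil1/p\rceil=O(N^{1-\epsilon/2})$. In a cell of level $r+1$, choose $q\in\{q_0,2q_0\}$ active left spins. Freeze all but the first $j$ of them, which gives a cell of level $r$. Let $\pi_j$ be the probability that these first $j$ spins are unflipped at time $t$.

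Apply Lemma 3 to the $j$th spin. Let $\Pi$ keep only the matrix elements that flip none of the first $j-1$ spins. It is an orthogonal projection for $\|\cdot\|_2$ and a contraction for $\|\cdot\|$. Therefore

$$
\pi_j=|||\Pi(U_++K)|||^2=(1-p)\pi_{j-1}+O(N^{-c}p).
$$

Since $\pi_0=1$, we get $\pi_q=e^{-q/q_0}+O(N^{-c})$.

The left spins are exchangeable, so

$$
\pi_q=\mathbb E\prod_{j<q}\Big(1-\frac{d_{\rm L}}{n_{\rm L}-j}\Big)=\mathbb E\,e^{-qd_{\rm L}/n_{\rm L}}+O(N^{-c}).
$$

Here Lemma 1(b) lets us restrict to $d_{\rm L}\le N^{1+\zeta}p$. The variable $e^{-q_0d_{\rm L}/n_{\rm L}}$ thus has mean $e^{-1}+O(N^{-c})$ and variance $O(N^{-c})$. Chebyshev's inequality gives the claim with a smaller $c$. The right side is treated identically. ∎

### D. From the golden rule to longer times

**Proposition 2.** *$\mathsf G(r,T)$ implies $\mathsf W\big(r+1,\min\{N^{\kappa/2}T,t_1\}\big)$.*

*Proof. Step 1: almost orthogonal sums.* If $\|C_j\|\le x$ for all $j$, then

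$$
\mathcal D_x\Big(\sum_jC_j\Big)\le\frac1{2x}\sum_{j\ne l}\big(\|C_jC_l^\dagger\|_2+\|C_j^\dagger C_l\|_2\big). \tag{7}
$$

To see this, note that $Y\mapsto\|(Y-x^2)_+\|_2$ is the distance from a Hermitian $Y$ to the set $\{Y'\le x^2\}$, and so is 1-Lipschitz. The operator $\sum_jC_j^\dagger C_j$ has the same nonzero eigenvalues as the block matrix $[C_jC_l^\dagger]$, whose diagonal blocks are at most $x^2$. For $S=\sum_jC_j$, it follows that $\|(S^\dagger S-x^2)_+\|_2$ is at most the sum in (7). Now use $(s-x)_+\le(s^2-x^2)_+/(2x)$ for $s\ge0$.

*Step 2: change of scale.* Let $\ell\ge N^{-\kappa}/\Delta$, which exceeds $t_0$. Let $x\ge N^{-\kappa}$ and $L_0=\lceil N^{8\zeta}\rceil$. We claim that, for a positive integer $L$,

$$
\mathcal E(L\ell,e^{2\pi}Lx)\prec\mathcal E(\ell,x)\qquad(L\ell\le t_1), \tag{8}
$$

$$
\mathcal E(L\ell,e^{2\pi}L_0x)\prec\mathcal E(\ell,x)+L^3N^\zeta\Big(\frac{\sqrt{\gamma\ell}}{x^2}+N^{-c}\Big)\qquad(L\ell\le T). \tag{9}
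$$

Shift $h_i$ by an independent variable $y$, uniform on $[0,\pi/\ell]$. Since $\pi/\ell\le m^{1/3}$, (F2) shows that it suffices to bound the shifted expectation, at the cost of a constant factor and a negligible error.

The shift multiplies the window by $e^{-2iys}$. A shifted operator of duration $L\ell$ therefore equals

$$
\sum_{q\ge0}\frac{(-2iy\ell)^q}{q!}\sum_{j=0}^{L-1}e^{-2iyj\ell}\,U_-(-j\ell)\,V_{jq}\,U_+(j\ell).
$$

The operators in this formula are unshifted, and $V_{jq}$ has duration $\ell$ and window $\chi(j\ell+s)(s/\ell)^q$. The outer coefficients are bounded by $(2\pi)^q/q!$, so we may treat each $q$ separately.

Cap each $V_{jq}$ at $x$, and call the resulting terms of the inner sum $C_j$. The discarded terms are orthogonal after averaging over $y$. Their sum thus has mean squared 2-norm at most $L\gamma\ell\,\mathcal E(\ell,x)$. The bound $\|\sum_jC_j\|\le Lx$ now gives (8).

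For (9), split the indices into residue classes modulo $L_0$ and apply (7) to each class. Distinct indices in one class satisfy $L_0\ell\le|j-l|\ell\le T$. The cell with $i$ frozen has level $r$, so $\mathsf G(r,T)$ gives $\beta\le N^{-c}$ in Lemma 2(c) at time $(j-l)\ell$. Negative times are covered by complex conjugation.

Capping is multiplication by a contraction on the left. Hence

$$
\|C_jC_l^\dagger\|_2\le\|V_{jq}U^{\rm far}V_{lq}^\dagger\|_2+x\|V_{jq}U^{\rm near}\|_2,
$$

and therefore

$$
|||C_jC_l^\dagger|||^2\prec N^\zeta(\gamma\ell)^{3/2}+x^2\gamma\ell N^{-c}.
$$

The same bound holds for $C_j^\dagger C_l$, by exchanging the two values of spin $i$. There are at most $L^2$ pairs, which proves (9).

*Step 3: iteration.* For $t\le T_0:=N^{-\kappa/4}/\Delta$ the required bound is trivial, because $\|V\|\le\Delta t$.

For larger $t$, put $M=\lceil N^{\kappa/2}\rceil$, $L=\lceil N^\xi\rceil$ and $\zeta=\xi^2$, with $\xi>0$ small. Write

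$$
t/M=L^j\ell_0,\qquad N^{-\kappa}\le\Delta\ell_0<LN^{-\kappa}.
$$

Then $t/M\le T$, $0\le j\le2/\xi$, and $\mathcal E(\ell_0,\Delta\ell_0)=0$.

Apply (9) $j$ times, and then (8) once with $M$ in place of $L$. The final threshold is at most $CN^{-\kappa/2+17\xi}$, and the final value of $\mathcal E$ is

$$
\prec N^{4\xi}\big(N^{2\kappa-\epsilon/2}+N^{-c}\big).
$$

Choosing $\xi<\min\{\kappa/100,c/8\}$ completes the proof. ∎

### E. Proof of Theorem 1

The statement $\mathsf W(1,T_0)$ holds trivially. We have $t_0\le T_0\le t_1$ and $t_1/T_0\le N$. A bounded number of applications of Propositions 1 and 2 therefore gives $\mathsf G(r,t_1)$ for some $r$ depending only on $\epsilon$.

This applies to the cell with exactly $m$ frozen spins on each side. By Lemma 1(a), restoring their transverse fields changes the state by a vector of mean squared norm $\prec m^2\gamma t\le4N^{-\epsilon/2}$. This proves the concentration statement. Lemma 1(b) controls the contribution of the exceptional event to $\mathbb E\,d(t)$, and $M_z=N-2d$ gives (2). ∎

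## IV. Summary and conclusions

We have derived the initial magnetization decay of a large Chimera cell directly from its unitary dynamics. The law holds for $J/\Delta=N^a$ with $0\le a<1/2$ and fails for $a>1/2$. Below this scale, typical eigenstates spread over $N^{1-o(1)}$ spins. No fixed disorder strength, including the value $4.8$ found at $N=8$, confines them to Hamming balls of radius $N^{1-\delta}$. The exponent agrees with Burin's estimate for the complete graph [4].

Our results stop short of complete thermalization, which would require times with $\gamma t\gtrsim1$. They do not address block entanglement or level statistics. Theorem 2 concerns a finite time window and does not establish eigenstate localization. Finally, the limit studied here enlarges a single cell, as in the numerical analysis of Ref. [3], and does not describe the bounded-degree lattice of many cells.

## Appendix A: Upper bound on the number of flips

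We prove Lemma 1, taking $t\ge0$. Work on all $N$ spins, with zero transverse field on those already frozen. Compress all operators to the Hamming ball of radius $n/64$ around $\sigma$.

*Spectral averaging.* Fix an active spin $i$ and put $P=(1-\sigma_iZ_i)/2$. Let $\phi(s)=P\phi(s)$ be a bounded vector that depends on the row $(J_{ia})_a$ and the opposite fields only through $y_a=h_a+\sigma_iJ_{ia}$. We claim

$$
\mathbb E\Big\|\int_0^te^{isH}\phi(s)\,ds\Big\|^2\prec N^{-1/2}\int_0^t\mathbb E\|\phi(s)\|^2ds. \tag{A1}
$$

Condition on the $y_a$ and all remaining parameters. With probability $3/4$ we have $|y_a|\le1$, and then (F1) applies to $J_{ia}$. Outside a negligible event, the set $\mathcal G$ of indices with $\theta_a=1$ has at least $n/16$ elements.

At fixed $y_a$, the row enters $H$ as $-2\sigma_iP\sum_aJ_{ia}Z_a$. Condition further on everything except the Gaussian component $x$ along the vector $(-\sigma_i\sigma_a)_{a\in\mathcal G}$. Then $H=H'+x\Gamma$, where on the ball

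$$
\Gamma=\frac{2\nu}{\sqrt{|\mathcal G|}}\,P\sum_{a\in\mathcal G}\sigma_aZ_a\ \ge\ \mu P,\qquad\mu=\frac{\nu\sqrt n}4 .
$$

The Gaussian density is at most twice the standard Cauchy density. By analyticity in the lower half-plane, the Cauchy average of $e^{-iuH}$ is $e^{-iu(H'-i\Gamma)}$ for $u\ge0$. The Cauchy average of the squared norm in (A1) is consequently $2\,\mathrm{Re}\int_0^t\langle\phi,v\rangle\,ds$, where

$$
\dot v=-i(H'-i\Gamma)v+\phi,\qquad v(0)=0 .
$$

Integrating the derivative of $\|v\|^2$ gives $\mu\int\|Pv\|^2\le\mathrm{Re}\int\langle\phi,Pv\rangle$. By Cauchy–Schwarz, the average is at most $(2/\mu)\int\|\phi\|^2$. This proves (A1).

*Several spins.* For a set $S$ of active spins, put

$$
u_S(t)=\sum_{F\subseteq S}(-1)^{|F|}e^{-itH_F}|\sigma\rangle,\qquad H_F=H+\Delta\sum_{i\in F}X_i .
$$

For nonempty $S$ we have $u_S(0)=0$ and

$$
i\dot u_S=Hu_S-\Delta\sum_{i\in S}X_i\,u^{(i)}_{S\setminus\{i\}},
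$$

where the superscript means that $i$ is frozen. Each source satisfies the hypothesis of (A1). Induction on $|S|$ gives $\mathbb E\|u_S(t)\|^2\prec(\gamma t)^{|S|}$.

The case $|S|=1$ is (a). Only $F=\varnothing$ contributes to configurations in which all of $S$ is flipped, so $\mathbb E\binom{d}{q}\prec(N\gamma t)^q$. This gives (b) for the compressed dynamics. Since $N\gamma t\le N^{1-\epsilon}$, the weight on the boundary of the ball is negligible. Duhamel's formula then removes the compression. ∎

## Appendix B: Decay of echoes

We prove Lemma 2. Distances and vector norms in this appendix involve only the active right spins, and $d$ stands for $d_{\rm R}$.

### 1. Range of an operator

For a function $F$, let $F(d)\circ A$ have entries $F(d(\sigma,\tau))A_{\sigma\tau}$. For $1\le R\le N$, a random operator $A$ has *range* $R$ if $\|A\|\le C$ and $|||d^{q/2}\circ A|||^2\prec R^q$ for every $q$. By Lemma 1(b), $U_\pm(s)$ has range $k$ for $|s|\le\ell$.

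Let $B=\sum_aw_aZ_a$, where the $w_a$ are new independent standard Gaussians, and write $\mathrm{ad}\,A=[B,A]$. Then

$$
|||\mathrm{ad}^qA|||^2=C_q\,|||d^{q/2}\circ A|||^2 .
$$

If $A$ has range $R$, then for all fixed $r$ and $p\ge2$,

$$
\mathbb E\|\mathrm{ad}^rA\|_p^p\prec R^{rp/2}. \tag{B1}
$$

To prove this, put $A(x)=e^{ixB}Ae^{-ixB}$ and $y=N^{-\zeta'}R^{-1/2}$, with $\zeta'>0$ arbitrary. A finite-difference formula exact on polynomials of degree below $q$ gives

$$
A^{(r)}(0)=y^{-r}\sum_{j<q}c_jA(jy)+\mathcal R,\qquad\|\mathcal R\|_2\le Cy^{q-r}\|\mathrm{ad}^qA\|_2 .
$$

The first term has operator norm at most $Cy^{-r}$. The remainder satisfies $\|\mathcal R\|\le C(\|B\|+1/y)^r$, and $|||\mathcal R|||$ is smaller than any prescribed power of $N$ when $q$ is large. The inequality $\|\mathcal R\|_p^p\le\|\mathcal R\|_2\|\mathcal R\|^{p-1}$ and Cauchy–Schwarz prove (B1).

By the Leibniz rule and Hölder's inequality, a product of boundedly many operators of range $R$ again has range $R$.

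### 2. Averaging over the couplings of one spin

For $|b|,|b'|\le\ell$, put $\rho=k(|b|+|b'|)^2$. Call a pair $(\sigma,\tau)$ *slow* if $v=b\sigma+b'\tau$ satisfies $|v|^2\le N^{2\zeta}(1+\rho)$.

Let $A,A'$ be determined by $H_+$, with norms at most $C$. Let $A^{\rm slow}$ keep the entries of $A$ on slow pairs. We claim

$$
\big|\mathbb E\,\mathrm{tr}\,[A'U_-(b)AU_-(b')]\big|\le C\,|||A^{\rm slow}|||+\text{negligible}. \tag{B2}
$$

By Cauchy–Schwarz it suffices to treat $A-A^{\rm slow}$, of which we use only the 2-norm. Write $\mathbf J=(J_{ia})_a$ and

$$
W=U_-(b)e^{-2ib\,\mathbf J\cdot\mathbf Z},\qquad W'=e^{-2ib'\,\mathbf J\cdot\mathbf Z}U_-(b').
$$

The trace becomes $\mathrm{tr}(\Phi\widehat A)$. Here $\Phi=W'A'W$, and $\widehat A$ has entries $A_{\sigma\tau}e^{2i\mathbf J\cdot v}$ on the pairs that are not slow. We show that $\Phi$ varies slowly with $\mathbf J$, whereas $\widehat A$ oscillates rapidly.

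Differentiate $r$ times in $\mathbf J$ along $w$, holding $H_+$ fixed. By the Dyson expansion, $\partial_w^rW$ is an $r$-fold time integral. In it, a sequence of configurations $\sigma_0,\dots,\sigma_r$ carries the weight $\prod_{j=1}^r[B(\sigma_j)-B(\sigma_0)]$.

Write each difference as a sum of consecutive increments. Up to unitary factors, the integrand becomes a sum of $r!$ products of operators $\mathrm{ad}^{r_j}U_-(s_j)$, with $\sum_jr_j=r$ and $|s_j|\le\ell$. The same holds for $W'$ by transposition. Equation (B1) and Hölder's inequality give $|||\partial_w^q\Phi|||^2\prec\rho^q$. Projecting on Hermite degree $q$ in $w$, we obtain

$$
\sum_{a_1,\dots,a_q}|||\partial_{a_1}\cdots\partial_{a_q}\Phi|||^2\prec\rho^q. \tag{B3}
$$

By (3) and (F1), conditionally on $H_+$ we may write $J_{ia}=u_a+\nu\theta_ag_a$. All quantities above are polynomially bounded, so the error is negligible. Expand in Hermite polynomials of $g$, and put $D=N^\zeta(1+\rho)$. By (B3), the part of $\Phi$ of degree above $D$ has mean squared 2-norm $\prec(\rho/D)^q$ for every $q$. It is therefore negligible.

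The squared weights of $e^{2i\mathbf J\cdot v}$ in the successive Hermite degrees form a Poisson distribution with mean $4\nu^2\sum_a\theta_av_a^2$. For a pair that is not slow, $|v|^2\ge N^{2\zeta}\max_av_a^2$. By Chernoff's inequality, outside a negligible event this mean is at least $\nu^2|v|^2/4\ge2D$. The part of $\widehat A$ of degree at most $D$ is thus negligible. Orthogonality of different degrees proves (B2).

### 3. Proof of Lemma 2

*(a)* Use (B2) with $\ell=t_1$, $b'=0$, $A=1$ and $A'=(\mathbb E_+U_-(b))^\dagger$, and with $\zeta/2$ in place of $\zeta$. Since $|v|^2\ge Nb^2/4$ and $k\le N^{1-\epsilon}$, no pair is slow.

*(b)* We have

$$
\|VA\|_2^2=\Delta^2\iint\chi(s)\overline{\chi(u)}\;\mathrm{tr}\,[A^\dagger U_+(-u)U_-(u-s)U_+(s)A]\,ds\,du .
$$

The trace is bounded by $\|A\|_2^2$. By (a), its expectation is negligible unless $|u-s|\le N^{\zeta-1/2}$, where $\zeta>0$ is arbitrary.

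*(c)* Put $D_j=N^{j\zeta}k$. For a large fixed integer $q$, define

$$
U^{\rm far}=(1-e^{-d/D_6})^q\circ U_+(t).
$$

As in Sec. II B, the map $A\mapsto e^{-d/D}\circ A$ is an average of conjugations by $Z_S$. Hence $\|U^{\rm far}\|\le2^q$. The complementary multiplier is at most 1, and is negligible for $d>D_7$. So $|||U^{\rm near}|||^2\prec\beta$, and (b) gives the first bound.

For the second bound, let $A(s,s')=U_+(s)U^{\rm far}U_+(-s')$. Then

$$
|||VU^{\rm far}V'^\dagger|||^2\le\Delta^4\int_{[0,\ell]^4}\big|\mathbb E\,\mathrm{tr}\,[A(u,u')^\dagger U_-(b)A(s,s')U_-(b')]\big|, \tag{B4}
$$

where the integral is over $s,s',u,u'$, with $b=u-s$ and $b'=s'-u'$.

We first locate the entries of $A=A(s,s')$. It has range $N^{1-\epsilon}$, so its part with $d>n_{\rm R}/2$ is negligible.

The operator $Y=e^{-d/D_4}\circ A$ has range $D_4$, and so does $U_+(-s)YU_+(s')$. The latter is therefore negligible for $d>D_5$. For $d\le D_5$, the operator $U^{\rm far}$ has 2-norm at most $N^{-\zeta q}$. Taking the inner product of these two operators gives

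$$
|||\mathbf 1_{d\le D_4}\circ A|||^2\le e\,\mathbb E\,\mathrm{tr}(Y^\dagger A)=O(N^{-\zeta q}).
$$

For the remaining pairs, $D_4\le d\le n_{\rm R}/2$ and

$$
|v|^2=(n_{\rm R}-d)(b+b')^2+d(b-b')^2\ge\frac{n_{\rm R}}4(b+b')^2+D_4(|b|+|b'|)^2 .
$$

Such a pair can be slow only if $|b+b'|\le4N^{\zeta-1/2}$ and $|b|\le k^{-1/2}$. This region contributes at most

$$
C\Delta^4\ell^2N^{\zeta-1/2}k^{-1/2}\le CN^\zeta(\gamma\ell)^{3/2}
$$

to (B4). Elsewhere, (B2) bounds the integrand by $O(N^{-\zeta q/2})$, which gives a smaller contribution when $q$ is large. ∎

## Appendix C: Survival of the initial configuration

We prove Theorem 2 by constructing an approximate eigenvector. Set $J=1$, $\Lambda=\log^2(1/\lambda)$ and $q=\lceil6/\epsilon\rceil+4$. Subtract from $H$ the classical energy of $\sigma$, and let $e(\tau)$ be its diagonal entries.

Call $\tau\ne\sigma$ *resonant* if $|e(\tau)|<\Delta\lambda^{-1/2}$. Put $w(\tau)=\Delta/|e(\tau)|$ for nonresonant $\tau\ne\sigma$, and $w(\tau)=0$ otherwise. Let $R(\tau)$ count the resonant neighbors of $\tau$ on the hypercube.

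Fix $\tau$ within distance $q$ of $\sigma$. Condition on all fields and couplings that involve its flipped spins, which determines $e(\tau)$. Consider the neighbors $\tau'$ obtained by flipping a further spin on one given side. Their energies are independent, with densities at most $C/\sqrt N$. Thus

$$
w(\tau')\le\lambda^{1/2},\qquad\mathbb E\,w(\tau')\le\frac{C\lambda\log(1/\lambda)}N,\qquad\mathbb P(\tau'\text{ resonant})\le\frac{C\lambda^{1/2}}N .
$$

There are at most $q$ neighbors closer to $\sigma$. Chernoff's inequality and a union bound show that, with probability $1-o(1)$, every $\tau$ in the ball of radius $q$ satisfies

$$
\sum_{\tau'\sim\tau}w(\tau')\le\lambda^{1/2}\Lambda,\qquad R(\tau)\le\Lambda. \tag{C1}
$$

By Markov's inequality we also have, with probability $1-o(1)$,

$$
R(\sigma)=0,\qquad\sum_{\tau\sim\sigma}w(\tau)\le\lambda\Lambda,\qquad\sum_{\tau\sim\sigma}w(\tau)R(\tau)\le\lambda^{3/2}\Lambda. \tag{C2}
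$$

For $|E|\le\Delta$, put $\psi_0=|\sigma\rangle$ and

$$
\psi_{r+1}(\tau)=\frac\Delta{e(\tau)-E}\sum_{\tau'\sim\tau}\psi_r(\tau')
$$

at nonresonant sites $\tau\ne\sigma$ of the ball, with $\psi_{r+1}=0$ elsewhere. By (C1) and (C2),

$$
\|\psi_r\|_{\ell^1}\le2\lambda\Lambda\,(2\lambda^{1/2}\Lambda)^{r-1}\qquad(r\ge1).
$$

Hence $\psi=\sum_r\psi_r$ converges, is continuous in $E$, and differs from $|\sigma\rangle$ by $O(\lambda\Lambda)$ in $\ell^1$. By the intermediate value theorem, we can choose $E$ so that $E=-\Delta\sum_{\tau\sim\sigma}\psi(\tau)$.

Then $(H-E)\psi$ is supported on resonant sites and outside the ball. Its $\ell^1$ norm is at most

$$
\Delta\Big(2\lambda^{3/2}\Lambda+\Lambda\sum_{r\ge2}\|\psi_r\|_{\ell^1}+N\sum_{r\ge q}\|\psi_r\|_{\ell^1}\Big)\le C\Delta\lambda^{3/2}\Lambda^3 .
$$

Since $N\gamma=\sqrt{3\pi}\,\lambda\Delta$, the times in Theorem 2 satisfy $\Delta t\le\lambda^{-4/3}$. Duhamel's formula gives

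$$
\big\|e^{-itH}|\sigma\rangle-e^{-itE}|\sigma\rangle\big\|\le C\lambda^{1/6}\Lambda^3\longrightarrow0 .
$$

∎
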